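\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}_n(\C)}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Hess}{\mathcal{H}\mathrm{ess}}
\newcommand{\Fl}{\mathcal{F}\ell ags(\C^n)}
\newcommand{\hess}{\mathbf{h}}
\newcommand{\mx}{\mathsf{X}}
\newcommand{\my}{\mathsf{Y}}
\newcommand{\semi}{\mathsf{S}}

\begin{document}

\title[Hessenberg varieties over a fixed sheet]{Dimensions of Hessenberg
varieties over a fixed sheet: a short geometric proof}
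\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hessenberg varieties, flag varieties, sheets}

\begin{abstract}
A matrix $\mathsf{X}\in\mathfrak{gl}_n(\mathbb{C})$ and a Hessenberg function
$\mathbf{h}$ determine a subvariety
$\mathcal{H}\mathrm{ess}(\mathsf{X},\mathbf{h})$ of the flag variety. Using
affine pavings and algorithms on tableaux, Harada, Precup, and Robichaux
recently proved that its dimension does not change as $\mathsf{X}$ moves within
a sheet. We give a short proof of their theorem by computing the dimension of an
incidence variety in two ways. It needs only linear algebra, the Bruhat
decomposition, and the basic theorems on dimensions of fibers. The same argument
applies to the sheets of any complex reductive Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 1$, put $[n]=\{1,\ldots,n\}$, and write $\Fl$ for the
variety of full flags $V_\bullet=(V_1\subset\cdots\subset V_n=\C^n)$, where
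$\dim V_i=i$. A \emph{Hessenberg function} is a nondecreasing map
$\hess:[n]\to[n]$ with $\hess(i)\geq i$ for every $i$. Together with a matrix
$\mx\in\gl$, it defines the \emph{Hessenberg variety}
\[
\Hess(\mx,\hess):=\{V_\bullet\in\Fl : \mx V_i\subseteq V_{\hess(i)}
\text{ for all } i\in[n]\}.
\]

This note concerns the dependence of $\dim\Hess(\mx,\hess)$ on $\mx$. The space
$\gl$ is divided into \emph{sheets} $\fg_\lambda$, one for each partition
$\lambda$ of $n$ (Definition~\ref{def.sheet}). Flat families of Hessenberg
varieties were constructed over the regular sheet by Abe, DeDieu, Galetto, and
Harada~\cite{ADGH}, and over the minimal sheet by Goldin and Precup~\cite{GP}.
Goldin and Precup conjectured a flatness statement for every sheet, which would
force the dimension to be constant on each one \cite[Conjecture~3.15]{GP}.
Harada, Precup, and Robichaux~\cite{HPR} proved this constancy. Starting from
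the affine pavings of Tymoczko~\cite{Tym} and Precup~\cite{Pre}, they compare
the largest cells in the nilpotent and semisimple cases through sorting and
swapping procedures on tableaux, and then reach general $\mx$ by a reduction to
Levi subalgebras. They ask for a geometric or representation-theoretic
explanation. For the subregular sheet and $\hess=(2,3,\ldots,n,n)$, Gagnon, Woo,
and Zhuang~\cite{GWZ} have another proof, by a recursion for Poincar\'e
polynomials.

The case $\hess(i)=i$ of Grothendieck--Springer fibers suggests where to look.
There, constancy on sheets already follows from work of Lusztig~\cite{Lus}, as
noted in~\cite{HPR}. A classical way to study the dimensions of these fibers,
due to Steinberg~\cite{Ste}, is to form an incidence variety and to decompose it
once by conjugacy classes and once by Bruhat cells. We show that a count of this
kind proves the theorem for every $\hess$.

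\begin{thm}[{\cite[Theorem~1.1]{HPR}}; Theorem~\ref{thm.main} below]
\label{thm.intro}
Let $\lambda$ be a partition of $n$ and $\hess:[n]\to[n]$ a Hessenberg function.
Then $\dim\Hess(\mx,\hess)=\dim\Hess(\my,\hess)$ whenever
$\mx,\my\in\fg_\lambda$.
\end{thm}

The proof uses the affine space $A_c$ of block upper triangular matrices whose
diagonal blocks are scalars $c_1,c_2,\ldots$, with block sizes equal to the
column lengths of $\lambda$. The key point is that the variety of pairs
$(\my,V_\bullet)$ with $\my\in A_c$ and $V_\bullet\in\Hess(\my,\hess)$ has
dimension independent of $c$. This bounds $\dim\Hess(\mx,\hess)$ from above by
its value at the semisimple elements of the sheet. Semicontinuity gives the
opposite bound.

Section~\ref{sec.notation} fixes notation, Section~\ref{sec.ss} treats
semisimple matrices, and Section~\ref{sec.general} treats all of $\fg_\lambda$
at once. No earlier result on Hessenberg varieties or Springer fibers is used.
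Section~\ref{sec.open}, which is not needed for Theorem~\ref{thm.intro}, extends
the argument to all Lie types.

\subsection*{Acknowledgments}
Theorem~\ref{thm.intro} is due to Harada, Precup, and Robichaux, and the tools
used here are classical. The spaces $A_c$ and their dense orbits come from the
theory of polarizations and sheets \cite{OW,Ric,Kra,Bor}. In particular
Lemma~\ref{lem.orbit} is known, and the centralizer computation in it goes back
to Frobenius; we include a full proof. Besides~\cite{Ste}, the closest
precedent for the dimension count is the method of De Concini, Lusztig, and
Procesi~\cite{DLP}, who study a fiber over a dense orbit through an incidence
variety. Precup~\cite{Pre} applied that method to pave Hessenberg varieties.
Our contribution is the observation that Lemma~\ref{lem.count} and
semicontinuity together give the theorem.

\section{Notation and preliminaries}\label{sec.notation}

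Varieties are complex and may be reducible. The dimension of a variety is the
largest dimension of its components. We fix a Hessenberg function $\hess$ and a
partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_k>0)$ of $n$.

\subsection{Partitions and block matrices}

Put $m:=\lambda_1$. For $j\in[m]$ let $\mu_j:=\#\{i:\lambda_i\geq j\}$ be the
length of column $j$ of $\lambda$. For $0\leq j\leq m$, the number of boxes in
the first $j$ columns is
\begin{equation}\label{eq.nj}
n_j:=\mu_1+\cdots+\mu_j=\sum_{i=1}^k\min(j,\lambda_i).
\end{equation}
Let $E_i\subseteq\C^n$ be the span of the first $i$ standard basis vectors. Let
$B\subseteq GL_n(\C)$ be the stabilizer of the flag $E_\bullet$, and let
$P\supseteq B$ be the stabilizer of $E_{n_1}\subset\cdots\subset E_{n_m}$. Thus
$P$ consists of the invertible block upper triangular matrices with block sizes
$\mu_1,\ldots,\mu_m$. If $\fu$ denotes the space of strictly block upper
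triangular matrices, then
\begin{equation}\label{eq.dimP}
\dim P=\dim\fu+\sum_{j=1}^m\mu_j^2 .
\end{equation}

For $c=(c_1,\ldots,c_m)\in\C^m$, set
$\semi_c:=\operatorname{diag}(c_1I_{\mu_1},\ldots,c_mI_{\mu_m})$ and
\begin{equation}\label{eq.Ac}
A_c:=\semi_c+\fu=\{\my : (\my-c_j)E_{n_j}\subseteq E_{n_{j-1}}
\text{ for all } j\in[m]\}.
\end{equation}
The $c_j$ need not be distinct. The second description shows that $A_c$ is
stable under conjugation by $P$, and hence by $B$.

\subsection{Type $A$ Hessenberg varieties and sheets}

Consider the vector space
\[
H:=\{\my\in\gl:\my E_i\subseteq E_{\hess(i)}\text{ for all } i\in[n]\}.
\]
It contains all diagonal matrices, because $\hess(i)\geq i$. For
$g\in GL_n(\C)$, the flag $gE_\bullet$ lies in $\Hess(\my,\hess)$ exactly when
$\my\in gHg^{-1}$. Also $\Hess(g\my g^{-1},\hess)=g\Hess(\my,\hess)$, so
conjugate matrices have isomorphic Hessenberg varieties. These varieties are
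nonempty, since every matrix preserves some full flag.

For an eigenvalue $a$ of $\mx$, let $\lambda^{(a)}_1\geq\lambda^{(a)}_2\geq
\cdots$ be the sizes of the Jordan blocks of $\mx$ with eigenvalue $a$, followed
by zeros. We use the definition of sheets in \cite[Section~2.2]{HPR}.

\begin{definition}\label{def.sheet}
The \emph{sheet} $\fg_\lambda$ is the set of $\mx\in\gl$ such that
$\sum_a\lambda^{(a)}_i=\lambda_i$ for all $i\in[k]$.
\end{definition}

Given $\mx\in\fg_\lambda$, put $p_i:=\prod_a(t-a)^{\lambda_i^{(a)}}$ and let $t$
act on $\C^n$ as $\mx$. The Jordan form and the Chinese remainder theorem give
an isomorphism of $\C[t]$-modules
\begin{equation}\label{eq.module}
\C^n\cong\bigoplus_{i=1}^k\C[t]/(p_i),\quad\text{where }
p_k\mid\cdots\mid p_2\mid p_1 \text{ and } \deg p_i=\lambda_i .
\end{equation}

\subsection{Schubert cells and dimensions of fibers}

By the Bruhat decomposition, $\Fl$ is the disjoint union of the locally closed
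\emph{Schubert cells} $C_w:=B\dot wE_\bullet$, where $\dot w$ is the permutation
matrix of $w\in S_n$. We also need two standard facts. For the first, apply
\cite[Exercise~II.3.22]{Har} to irreducible components; for the second, see
\cite[Corollaire~13.1.5]{EGA}.
\begin{itemize}
\item[(F1)] If $f:Z\to A$ is a surjective morphism of varieties and every fiber
has dimension $e$, then $\dim Z=\dim A+e$.
\item[(F2)] If $f:Z\to A$ is a projective morphism of varieties, then
$\{a\in A:\dim f^{-1}(a)\geq e\}$ is closed for every $e$.
\end{itemize}

For a locally closed subset $A\subseteq\gl$, define the \emph{incidence variety}
\[
\cz(A):=\{(\my,V_\bullet)\in A\times\Fl : V_\bullet\in\Hess(\my,\hess)\}.
\]
It is closed in $A\times\Fl$, so the projection $\cz(A)\to A$ is projective. Its
fibers are the Hessenberg varieties. If $A$ is nonempty and consists of
conjugates of one matrix $\mx$, then (F1) gives
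\begin{equation}\label{eq.class}
\dim\cz(A)=\dim A+\dim\Hess(\mx,\hess).
\end{equation}

\section{Semisimple Hessenberg varieties over a fixed sheet}\label{sec.ss}

The common dimension in Theorem~\ref{thm.intro} will be the number
\begin{equation}\label{eq.d}
d:=\max_{w\in S_n}\bigl(\dim C_w+\dim(\fu\cap\dot wH\dot w^{-1})\bigr)-\dim\fu,
\end{equation}
which depends only on $\lambda$ and $\hess$. In this section we verify this for
semisimple matrices, where the value can also be read from
\cite[Corollary~7.2]{Tym}.

\begin{prop}\label{prop.ss}
If $c_1,\ldots,c_m$ are distinct, then $\dim\Hess(\my,\hess)=d$ for every
$\my\in A_c$.
\end{prop}

The proposition rests on the next lemma, in which we project the incidence
variety to the flag variety. Here the $c_j$ are allowed to coincide.

\begin{lemma}\label{lem.count}
For every $c\in\C^m$ we have $\dim\cz(A_c)=\dim\fu+d$.
\end{lemma}

\begin{proof}
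The fiber of $\cz(A_c)\to\Fl$ over $\dot wE_\bullet$ is
$A_c\cap\dot wH\dot w^{-1}$. The vector space $\dot wH\dot w^{-1}$ contains all
diagonal matrices, and in particular $\semi_c$. Therefore
\[
(\semi_c+\fu)\cap\dot wH\dot w^{-1}=\semi_c+(\fu\cap\dot wH\dot w^{-1}).
\]
Since $A_c$ is stable under conjugation by $b\in B$, the fiber over
$b\dot wE_\bullet$ is the conjugate of this set by $b$. So every fiber over
$C_w$ is nonempty of dimension $\dim(\fu\cap\dot wH\dot w^{-1})$. By (F1), the
preimage of $C_w$ has dimension $\dim C_w+\dim(\fu\cap\dot wH\dot w^{-1})$. These
finitely many preimages cover $\cz(A_c)$, and taking the maximum over $w$ proves
the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.ss}]
By \eqref{eq.Ac}, each $\my\in A_c$ satisfies $\prod_j(\my-c_j)=0$ and has
characteristic polynomial $\prod_j(t-c_j)^{\mu_j}$. As the $c_j$ are distinct,
$\my$ is diagonalizable and so is conjugate to $\semi_c$. Thus \eqref{eq.class}
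applies to $A_c$, and Lemma~\ref{lem.count} gives
$\dim\Hess(\my,\hess)=\dim\cz(A_c)-\dim\fu=d$.
\end{proof}

\section{Arbitrary Hessenberg varieties over a fixed sheet}\label{sec.general}

We now prove Theorem~\ref{thm.intro} in the following form.

\begin{thm}\label{thm.main}
For every $\mx\in\fg_\lambda$ we have $\dim\Hess(\mx,\hess)=d$, where $d$ is
given by \eqref{eq.d}.
\end{thm}

The one remaining ingredient is that the conjugates of $\mx$ fill a subset of
full dimension in some $A_c$.

\begin{lemma}\label{lem.orbit}
Let $\mx\in\fg_\lambda$. There exist $c\in\C^m$ and a conjugate $\mx'\in A_c$ of
$\mx$ whose orbit under conjugation by $P$ has dimension at least $\dim\fu$.
\end{lemma}

\begin{proof}
Take $p_1,\ldots,p_k$ as in \eqref{eq.module}. List the roots of $p_1$ with
multiplicity as $c_1,\ldots,c_m$, starting with the roots of $p_k$, then those
of $p_{k-1}/p_k$, and so on. Setting $q_j:=(t-c_1)\cdots(t-c_j)$ and $q_0:=1$,
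we have $p_i=q_{\lambda_i}$ for all $i$.

Let $K_j:=\ker q_j(\mx)$. These subspaces are nested, and
$(\mx-c_j)K_j\subseteq K_{j-1}$. The kernel of multiplication by $q_j$ on
$\C[t]/(p_i)$ has dimension $\deg\gcd(q_j,p_i)=\min(j,\lambda_i)$, so
$\dim K_j=n_j$ by \eqref{eq.nj}. Choose $g\in GL_n(\C)$ with $gK_j=E_{n_j}$ for
all $j$. Then $\mx':=g\mx g^{-1}$ lies in $A_c$ by \eqref{eq.Ac}.

A matrix commuting with $\mx$ is an endomorphism of the module
\eqref{eq.module}. It is specified by sending the generator of the $i$th summand
to an arbitrary vector of $\ker p_i(\mx)=K_{\lambda_i}$, for each $i$. Hence the
centralizer of $\mx$ in $\gl$, and likewise that of $\mx'$, has dimension
\[
\sum_{i=1}^k n_{\lambda_i}=\sum_{i=1}^k\sum_{j\leq\lambda_i}\mu_j
=\sum_{j=1}^m\mu_j^2 .
\]
The stabilizer of $\mx'$ in $P$ lies in the centralizer of $\mx'$, so the orbit
has dimension at least $\dim P-\sum_j\mu_j^2$. By \eqref{eq.dimP}, this equals
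$\dim\fu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.orbit}, after conjugating $\mx$ we may assume that
$\mx\in A_c$ and that its $P$-orbit $\co$ satisfies $\dim\co\geq\dim\fu$. The
orbit $\co$ is a locally closed subset of $A_c$, so \eqref{eq.class} and
Lemma~\ref{lem.count} give
\[
\dim\Hess(\mx,\hess)=\dim\cz(\co)-\dim\co\leq\dim\cz(A_c)-\dim\fu=d.
\]

For the opposite inequality, write $\mx=\semi_c+\mathsf{U}$ with
$\mathsf{U}\in\fu$. The set $\{\my\in\gl:\dim\Hess(\my,\hess)\geq d\}$ is closed
by (F2). By Proposition~\ref{prop.ss}, it contains $\semi_{c'}+\mathsf{U}$ for
every $c'\in\C^m$ with distinct entries. Such $c'$ are dense in $\C^m$, so the
set contains $\mx$.
\end{proof}

\begin{example}
Let $\lambda=(2,2)$ and $(\hess(1),\ldots,\hess(4))=(2,2,4,4)$. Then $A_c$
consists of the matrices
\[
\my=\begin{bmatrix}c_1I_2&M\\0&c_2I_2\end{bmatrix},
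\]
and $\Hess(\my,\hess)$ is a $\mathbb{P}^1\times\mathbb{P}^1$-bundle over the
variety of $\my$-stable planes. For $c_1\neq c_2$ that variety is the union of
$\mathbb{P}^1\times\mathbb{P}^1$ and two points, so $d=4$. For $c=0$, the
matrices with $M$ invertible form the dense $P$-orbit in $A_0$. They are
nilpotent of Jordan type $(2,2)$, and their Hessenberg varieties have dimension
$4$ by the theorem. Outside this orbit the dimension can jump: it is $6$ for
$M=0$.
\end{example}

\section{Other Lie types and open questions}\label{sec.open}

Let $G$ be a connected complex reductive group with Lie algebra $\fg$, and let
$T\subseteq B$ be a maximal torus and a Borel subgroup. Let $H\subseteq\fg$ be a
$B$-stable subspace containing $\operatorname{Lie}B$, and put
$\Hess(x,H):=\{gB\in G/B: x\in\operatorname{Ad}(g)H\}$ for $x\in\fg$. A
\emph{sheet} of $\fg$ is an irreducible component of the union of all adjoint
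orbits of a given dimension.

Borho's description of sheets \cite[\S\S3--4]{Bor} takes the place of
Lemma~\ref{lem.orbit}. For each sheet it provides a parabolic subgroup
$P\supseteq B$, with Levi decomposition $P=LU$ and $T\subseteq L$, and a
nilpotent $L$-orbit $\co_L\subseteq\fl:=\operatorname{Lie}L$, with the following
property. Every adjoint orbit in the sheet contains a dense open subset of
\[
A_c:=c+\co_L+\fu
\]
for some $c$ in the center $\fz$ of $\fl$, where $\fu:=\operatorname{Lie}U$.

\begin{thm}
The function $x\mapsto\dim\Hess(x,H)$ is constant on each sheet of $\fg$.
\end{thm}

\begin{proof}
Define $\cz(A)\subseteq A\times G/B$ as before. Each $A_c=c+A_0$ is $B$-stable.
For $w$ in the Weyl group we have
$c\in\operatorname{Lie}T\subseteq\operatorname{Ad}(\dot w)H$, and so
\[
A_c\cap\operatorname{Ad}(\dot w)H=c+(A_0\cap\operatorname{Ad}(\dot w)H).
\]
Arguing as in Lemma~\ref{lem.count}, and omitting the cells over which this
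fiber is empty, we find that $d:=\dim\cz(A_c)-\dim A_c$ is independent of
$c\in\fz$.

For $c$ in a dense open subset of $\fz$, the map $\operatorname{ad}c$ is
invertible on $\fu$. Then so is $\operatorname{ad}(c+e)$ for $e\in\co_L$, because
$\operatorname{ad}e$ is nilpotent and commutes with $\operatorname{ad}c$. The
$U$-orbit of $c+e$ is therefore open in $c+e+\fu$. It is also closed, being an
orbit of a unipotent group on an affine variety. Hence $A_c$ is a single
$P$-orbit, and \eqref{eq.class} gives $\dim\Hess(x,H)=d$ for $x\in A_c$.

By (F2), it follows that $\dim\Hess(x,H)\geq d$ for all $c\in\fz$ and all
$x\in A_c$, and hence for all $x$ in the sheet. Finally, for $x$ in the sheet,
apply \eqref{eq.class} to a dense open subset of some $A_c$ consisting of
conjugates of $x$. This gives $\dim\Hess(x,H)\leq d$.
\end{proof}

The arguments above concern dimensions only. They do not decide the flatness
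conjecture of Goldin and Precup \cite[Conjecture~3.15]{GP}, or the conjecture of
Harada, Precup, and Robichaux that each Betti number of $\Hess(\mx,\hess)$
attains its minimum over $\fg_\lambda$ at the nilpotent orbit
\cite[Conjecture~5.1]{HPR}.

\end{document}
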